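\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[The telescope conjecture and hereditary fibres]{The telescope
conjecture for algebras with hereditary fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem~A}
\newtheorem*{ThmB}{Theorem~B}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{defn}[lem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\xto}{\xrightarrow}
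\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\li}{\varinjlim}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Ga}{\varGamma}
\newcommand{\La}{\varLambda}
\newcommand{\Si}{\Sigma}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\newcommand{\TC}{\textup{(TC)}}
\newcommand{\tTC}{\textup{(tTC)}}

\begin{document}

\begin{abstract}
The telescope conjecture is proved for a class of algebras that contains
all hereditary rings and all flat algebras with hereditary fibres over a
commutative noetherian ring. Path algebras of arbitrary quivers with
noetherian coefficients are examples. For algebras obtained by base
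change from a flat algebra over a regular ring, the conjecture is shown
to hold if and only if it holds for every fibre. This answers a question
of Antieau and Stevenson. Both results are also proved for the stronger
form of the conjecture that concerns t-structures.
\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the telescope conjecture for families of
hereditary rings over a commutative noetherian base. The proof rests on
a local-global principle for t-structures which is valid for every
algebra over such a base.

\smallskip
Let $\bfD(A)$ be the unbounded derived category of a ring $A$. The
telescope conjecture for $A$ asserts that the kernel of each coproduct
preserving localization functor on $\bfD(A)$ is generated by perfect
complexes. A stronger form \cite{BH,HN} asks the same for the aisle of
each homotopically smashing t-structure, that is, of each t-structure
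whose coaisle is closed under filtered colimits of complexes. Keller
showed that the conjecture fails for some rings \cite{Ke}, so the problem
is to find the rings for which it is true. Krause and
\v{S}\v{t}ov\'i\v{c}ek proved it for hereditary rings
\cite[Theorem~A]{KS}. We extend their theorem as follows; see
\S\ref{se:tel}:

\begin{ThmA}
Let $R$ be a commutative noetherian ring and $A$ an $R$-algebra. Suppose
that for each prime ideal $\fp$ of $R$ there is a proper ideal $\fb$ of
$R_\fp$ such that
\[
A_\fp/\fb A_\fp\ \text{is hereditary}\quad\text{and}\quad
\Tor_n^{R_\fp}(A_\fp,R_\fp/\fb)=0\ \text{for all }n>0.
\]
Then every homotopically smashing t-structure on $\bfD(A)$ is generated
by perfect complexes. In particular, the telescope conjecture holds for
$A$.
\end{ThmA}

Every hereditary ring satisfies the hypothesis, with $R=\bbZ$ and
$\fb=0$. The opposite choice $\fb=\fp R_\fp$ covers every flat
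$R$-algebra whose fibres $A\otimes_Rk(\fp)$ are hereditary. This includes
$R$ itself and the path algebra $RQ$ of any quiver $Q$. No finiteness
condition is imposed on $A$, and $R$ may be singular or of infinite Krull
dimension.

Theorem~A thus contains both the theorem of Krause and
\v{S}\v{t}ov\'i\v{c}ek and Neeman's theorem for commutative noetherian
rings \cite{N}. It also contains their versions for t-structures, which
are due to Angeleri H\"ugel and Hrbek \cite{AH} and to Hrbek and Nakamura
\cite{HN}. The closest earlier work concerns path algebras. Antieau and
Stevenson proved the conjecture for $RQ$ when $Q$ is a Dynkin quiver
\cite{AS}, and Sabatini extended this to t-structures \cite{Sa}. Hrbek
and Sabatini treated all finite quivers when $R$ is artinian \cite{HS}.
For a general noetherian ring $R$ they obtained the conjecture for the
subcategories of $\bfD(RQ)$ supported at a single prime. The passage from
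these subcategories to all of $\bfD(RQ)$ was missing. Results in other
directions concern Azumaya algebras \cite{An}, commutative rings of weak
global dimension at most one \cite{BS}, von Neumann regular rings
\cite{Zh}, and tensor ideals for band algebras \cite{Xu}.

\smallskip
Antieau and Stevenson asked whether the conjecture holds for the
representations of a small category over $R$ as soon as it holds over all
residue fields of $R$ \cite[Question~6.1]{AS}. The answer is yes, and the
converse is true as well. This is the case $S=\bbZ$ of our second result,
in which the fibres need not be hereditary; see \S\ref{se:fibre}:

\begin{ThmB}
Let $\La$ be a flat algebra over a regular commutative noetherian ring
$S$. Let $R$ be a commutative noetherian $S$-algebra and set
$A=\La\otimes_SR$. Then the following are equivalent:
\begin{enumerate}
\item The telescope conjecture holds for $A$.
\item The telescope conjecture holds for $A\otimes_Rk(\fp)$, for all
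$\fp\in\Spec R$.
\end{enumerate}
The same equivalence holds for the telescope conjecture for t-structures.
\end{ThmB}

The case $S=R$ covers every flat algebra over a regular ring. Combining
both theorems, we obtain the conjecture for the first Weyl algebra and
for the group algebra of the discrete Heisenberg group, over any
commutative noetherian ring; see \S\ref{se:exm}.

\smallskip
The proofs in \cite{N,AS,Sa} go through a classification of the
subcategories in question. We construct perfect generators directly, in
two steps. In \S\ref{se:lift} a generator is lifted from $A_\fp/\fb
A_\fp$ to $A_\fp$ by means of a Koszul algebra. For path algebras of
finite quivers, this step recovers the local result of \cite{HS}. In
\S\ref{se:lg} a generator is extended from $A_\fp$ to $A$. The difficulty
there is that an arbitrary extension need not belong to the given aisle.
Lemma~\ref{le:key} corrects it by a perfect complex of smaller support,
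and noetherian induction supplies that complex. This argument has
ancestors in work of Thomason and Trobaugh \cite{TT}, Efimov \cite{Ef},
and Stefanich \cite{St}; see Remark~\ref{re:credit}.

\section{Homotopically smashing aisles}\label{se:aisles}

Commutative base rings are unital. Any other ring $A$ is only required to
have \emph{enough idempotents}, that is, $A=\bigoplus_{i,j}e_iAe_j$ for a
family $(e_i)$ of orthogonal idempotents. Modules are right modules
satisfying $M=\bigoplus_iMe_i$. This convention accommodates infinite
quivers and small categories. The ring $A$ is \emph{hereditary} if
submodules of projective modules are projective.

The derived category $\bfD(A)$ is compactly generated by the modules
$e_iA$, and its compact objects are the perfect complexes. By a
\emph{filtered colimit} in $\bfD(A)$ we mean the colimit of a filtered
diagram of complexes. These compute the filtered colimits in the stable
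$\infty$-category underlying $\bfD(A)$. The functor $\Hom(P,-)$ preserves
them when $P$ is perfect. The material in this section is standard.

\subsection*{Aisles}

For a class $\X$ of objects in a triangulated category with coproducts,
we write $\X^\perp$ for the class of objects $Y$ such that $\Hom(X,Y)=0$
for all $X\in\X$. The subcategory \emph{generated} by $\X$ is the smallest
full subcategory $\gen\X$ which contains $\X$ and is closed under
coproducts, extensions, direct summands, and the shift $[1]$. Thus
$Y\in\gen\X^\perp$ if and only if $\Hom(X[n],Y)=0$ for all $X\in\X$ and
$n\ge0$. An exact functor $F$ that preserves coproducts satisfies
\begin{equation}\label{eq:functor}
F\gen\X\subseteq\gen{F\X},\qquad\text{and hence}\qquad
\gen\X=\gen\Y\ \Longrightarrow\ \gen{F\X}=\gen{F\Y}.
\end{equation}

A subcategory $\U=\gen\U$ of $\bfD(A)$ is an \emph{aisle} if each complex
$X$ fits into an exact triangle
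\begin{equation}\label{eq:trunc}
\Ga X\longrightarrow X\xto{\ \eta_X\ }LX\xto{\ \delta_X\ }\Ga X[1]
\end{equation}
with $\Ga X\in\U$ and $LX\in\U^\perp$. One calls $\V=\U^\perp$ the
\emph{coaisle} and $(\U,\V)$ a \emph{t-structure}. The triangle is unique
and functorial, and $\Hom(\eta_X,V)$ is bijective for all $V\in\V$. We
have $\V[-1]\subseteq\V$, and $X\in\U$ if and only if $\Hom(X,\V)=0$.
Aisles are closed under filtered colimits \cite[\S1.2.1]{HA}.

If $\X$ is a set of complexes, then $\gen\X$ is an aisle
\cite[Proposition~3.2]{AJS}. This gives a test for generation. For a
subcategory $\W=\gen\W$ and a set $\X\subseteq\W$ we have
\begin{equation}\label{eq:test}
\W=\gen\X\quad\Longleftrightarrow\quad\W\cap\gen\X^\perp=0.
\end{equation}
Indeed, for $X\in\W$ the third term of the triangle \eqref{eq:trunc} with
respect to $\gen\X$ lies in this intersection.

\begin{defn}
An aisle $\U$ is \emph{homotopically smashing} if $\U^\perp$ is closed
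under filtered colimits \cite{SSV}, and it is \emph{stable} if
$\U[1]=\U$. We say that $A$ satisfies \tTC{} if every homotopically
smashing aisle in $\bfD(A)$ is generated by perfect complexes. We say
that $A$ satisfies \TC{} if this holds for the stable ones.
\end{defn}

A localizing subcategory is closed under filtered colimits. So the stable
homotopically smashing aisles are precisely the kernels of the coproduct
preserving localization functors, and \TC{} is the telescope conjecture.

\begin{lem}\label{le:set}
A homotopically smashing aisle $\U$ is generated by a set.
\end{lem}
\begin{proof}
We work in the underlying stable $\infty$-category, to which $\Ga$ and
$L$ lift \cite[\S1.2.1]{HA}. Write $X\in\U$ as a filtered colimit of
perfect complexes $P_i$. In the triangle $\li\Ga P_i\to X\to\li LP_i\to$
the first term lies in $\U$ and the third in $\U^\perp$. Hence
$X\cong\li\Ga P_i$, and $\U$ is generated by the complexes $\Ga P$ with
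$P$ perfect.
\end{proof}

For the next lemma, compare the appendix of \cite{KN}.

\begin{lem}\label{le:factor}
Let $\C$ be a class of perfect complexes that contains $0$ and is closed
under extensions and $[1]$. Then each morphism from a perfect complex to
an object of $\gen\C$ factors through an object of $\C$.
\end{lem}
\begin{proof}
Consider the complexes $Y$ such that all morphisms from perfect complexes
to $Y$ factor through $\C$. They form a class which contains $\C$ and is
closed under coproducts, summands, and $[1]$. Let $Y'\to Y\to Y''\to$ be
a triangle with $Y',Y''$ in this class, and let $P\to Y$ be a morphism
with $P$ perfect. The composite $P\to Y''$ factors through some
$C''\in\C$. Form a triangle $P'\to P\to C''\to$. The induced morphism
$P'\to Y'$ factors through some $C'\in\C$. The homotopy pushout $E$ of
$C'\leftarrow P'\to P$ fits into a triangle $C'\to E\to C''\to$. Thus
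$E\in\C$, and $P\to Y$ factors through $E$.
\end{proof}

\subsection*{Localization and torsion}

Let $A$ be an algebra over a commutative noetherian ring $R$. For a
multiplicative subset $\Si\subseteq R$ set $X_\Si=X\otimes_R\Si^{-1}R$.
We use the notation $X_r$ and $X_\fp$ for an element $r$ and a prime
$\fp$. Restriction identifies $\bfD(A_\Si)$ with a localizing subcategory
of $\bfD(A)$. Since $X_\Si$ is a filtered colimit of copies of $X$, we
have for each perfect complex $P$
\begin{equation}\label{eq:homloc}
\Hom(P,X)_\Si\cong\Hom(P,X_\Si)\cong\Hom(P_\Si,X_\Si).
\end{equation}

Given an ideal $\fa$, a complex $X$ is \emph{$\fa$-torsion} if $X_r=0$
for all $r\in\fa$. It suffices to check this on generators of $\fa$. The
$\fa$-torsion complexes form a localizing subcategory $\bfD_\fa(A)$. By
\eqref{eq:homloc}, a perfect complex $P$ is $\fa$-torsion if and only if
a power of $\fa$ annihilates $\id_P$.

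For a sequence $x=(x_1,\dots,x_n)$ in $R$, let $K(x)$ be the Koszul
complex, placed in degrees $-n,\dots,0$. Then $X\otimes_RK(x)$ is
$(x)$-torsion and belongs to $\gen X$. It is perfect when $X$ is. Set
$x^t=(x_1^t,\dots,x_n^t)$. The colimit of the duals of the $K(x^t)$ is
$\bigotimes_i(R\to R_{x_i})$, and therefore
\begin{equation}\label{eq:koszul}
Y\cong\li_t\Hom_R(K(x^t),Y)\qquad\text{for each $(x)$-torsion complex }Y.
\end{equation}

\begin{lem}\label{le:loc}
Let $\U$ be a homotopically smashing aisle in $\bfD(A)$.
\begin{enumerate}
\item We have $\Ga(X_\Si)\cong(\Ga X)_\Si$ and $L(X_\Si)\cong(LX)_\Si$.
\item The functors $\Ga$ and $L$ preserve $\bfD_\fa(A)$.
\item The subcategory $\U\cap\bfD(A_\Si)$ is a homotopically smashing
aisle in $\bfD(A_\Si)$. It is stable if $\U$ is.
\end{enumerate}
\end{lem}
\begin{proof}
Both $\U$ and $\U^\perp$ are closed under filtered colimits. So the
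localization of the triangle \eqref{eq:trunc} for $X$ is the
corresponding triangle for $X_\Si$. This is (1), and the other assertions
follow from it.
\end{proof}

\begin{lem}\label{le:inherit}
Each of the properties \TC{} and \tTC{} passes from $A$ to $A_\Si$.
\end{lem}
\begin{proof}
Let $\U_0$ be a homotopically smashing aisle in $\bfD(A_\Si)$, with
coaisle $\V_0$ and truncation functor $L_0$. Set
$\U=\{X\in\bfD(A)\mid X_\Si\in\U_0\}$. Then $\Hom(\U,\V_0)=0$, and the
fibre of $X\to L_0(X_\Si)$ lies in $\U$ for every $X$. Thus $\U$ is an
aisle with coaisle $\V_0$. It is homotopically smashing, and stable if
$\U_0$ is. If perfect complexes $P_j$ generate $\U$, then the complexes
$(P_j)_\Si$ generate $\U_0$ by \eqref{eq:functor}.
\end{proof}

\section{A local-global principle}\label{se:lg}

In this section $R$ is a commutative noetherian ring and $A$ is an
arbitrary $R$-algebra. We fix a homotopically smashing aisle $\U$ in
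$\bfD(A)$ with coaisle $\V$. For an ideal $\fa$ and a prime $\fp$ set
\[
\U_\fa=\U\cap\bfD_\fa(A)\qquad\text{and}\qquad
\U(\fp)=\U\cap\bfD_{\fp R_\fp}(A_\fp).
\]

\begin{thm}\label{th:lg}
Suppose that for each prime $\fp$ the subcategory $\U(\fp)$ is generated
by perfect complexes over $A_\fp$. Then $\U$ is generated by perfect
complexes over $A$.
\end{thm}

The proof requires two lemmas. The first one extends a perfect complex
from $A_\fp$ to $A$, so that it belongs to $\U$ on a neighbourhood of
$\fp$.

\begin{lem}\label{le:spread}
Let $\fa\subseteq\fp$, and let $X\in\U(\fp)$ be perfect over $A_\fp$.
There are a perfect $\fa$-torsion complex $P$ over $A$ and an element
$r\in R\smallsetminus\fp$ such that $X$ is a direct summand of $P_\fp$
and $r\eta_P=0$.
\end{lem}
\begin{proof}
By \eqref{eq:homloc}, the localizations of perfect complexes over $A$
form a triangulated subcategory of $\bfD(A_\fp)$. It contains the modules
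$e_iA_\fp$, so it contains $X\oplus X'$ for some $X'$. It then contains
the cone $X\oplus X[1]$ of the endomorphism $0\oplus\id_{X'}$. Choose a
perfect complex $P_0$ with $(P_0)_\fp\cong X\oplus X[1]$.

Let $x$ be a finite sequence generating $\fa$, and choose $t$ such that
the members of $x^t$ annihilate $\id_X$. Then $P=P_0\otimes_RK(x^t)$ is
perfect and $\fa$-torsion. The complex $P_\fp$ arises from $X\oplus X[1]$
by repeatedly taking the cone of a zero morphism. So it is a finite sum
of complexes $X[j]$ with $j\ge0$, and $X$ is one of them. In particular
$P_\fp\in\U$. Lemma~\ref{le:loc} gives $(LP)_\fp=0$, and hence
$\Hom(P,LP)_\fp=0$. This yields $r$.
\end{proof}

The second lemma is the heart of the paper. It modifies such a complex
along the locus $r=0$, so that it belongs to $\U$ everywhere.

\begin{lem}\label{le:key}
Let $\fa$ be an ideal, $r\in R$, and $\fa'=\fa+(r)$. Suppose that
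$\U_{\fa'}$ is generated by perfect complexes. Let $P$ be a perfect
$\fa$-torsion complex with $r\eta_P=0$. Then there is a perfect complex
$P'\in\U_\fa$ such that $P'_r\cong(P\oplus P[1])_r$.
\end{lem}
\begin{proof}
Form an exact triangle
\[
P\xto{\ r\ }P\xto{\ \iota\ }C\xto{\ \pi\ }P[1].
\]
The complex $C$ is perfect and $\fa'$-torsion. Let $V\in\V$. Each
morphism $P\to V$ factors through $\eta_P$, so $r$ annihilates
$\Hom(P,V)$. It also annihilates $\Hom(P[1],V)$, since $V[-1]\in\V$. We
obtain an exact sequence
\[
0\to\Hom(P[1],V)\to\Hom(C,V)\to\Hom(P,V)\to0.
\]
Choose $\sigma\colon C\to LP$ with $\sigma\iota=\eta_P$. Since
$\Hom(\eta_P,V)$ is bijective, the morphism $\sigma$ splits this
sequence. Thus for each $V\in\V$ we have a bijection
\begin{equation}\label{eq:split}
\Hom(P\oplus P[1],V)\xto{\ \sim\ }\Hom(C,V),\qquad
(f\eta_P,g)\mapsto f\sigma+g\pi,
\end{equation}
where $f\colon LP\to V$ and $g\colon P[1]\to V$.

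The obstruction to lifting $\sigma$ along $\eta_P$ is the morphism
$\delta_P\sigma\colon C\to\Ga P[1]$. To remove it, consider the exact
triangle
\[
\Ga P\longrightarrow(\Ga P)_r\longrightarrow N\longrightarrow\Ga P[1].
\]
The complex $N$ lies in $\U$, as an extension of two objects of $\U$. It
is $\fa$-torsion by Lemma~\ref{le:loc}, and $N_r=0$. Hence
$N\in\U_{\fa'}$. We have $\Hom(C,(\Ga P)_r[1])=0$ because $C_r=0$, so
$\delta_P\sigma$ factors through $N$. By the hypothesis and
Lemma~\ref{le:factor}, it factors through a morphism $C\to W$ with $W$ a
perfect complex in $\U_{\fa'}$. Complete this to an exact triangle
\[
Z\xto{\ \zeta\ }C\longrightarrow W\longrightarrow Z[1].
\]
Then $Z$ is perfect and $\fa'$-torsion. As $\delta_P\sigma\zeta=0$, there
is a morphism $\psi\colon Z\to P$ with $\eta_P\psi=\sigma\zeta$. Define
$P'$ by the exact triangle
\[
Z\xto{\ \phi\ }P\oplus P[1]\longrightarrow P'\longrightarrow Z[1],
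\qquad\phi=(\psi,\pi\zeta).
\]
The complex $P'$ is perfect and $\fa$-torsion, and
$P'_r\cong(P\oplus P[1])_r$ because $Z_r=0$.

We still have to show that $\Hom(P',V)=0$ for $V\in\V$. The equality
\[
(f\eta_P,g)\circ\phi=(f\sigma+g\pi)\circ\zeta
\]
shows that \eqref{eq:split} identifies $\Hom(\phi,V)$ with
$\Hom(\zeta,V)$. The same is true for $V[-1]$ in place of $V$. Now
$\Hom(W,V)=0$, so $\Hom(\zeta,V)$ is injective and $\Hom(\zeta,V[-1])$ is
surjective. Therefore $\Hom(\phi,V)$ is injective and $\Hom(\phi,V[-1])$
is surjective. The long exact sequence of the last triangle gives
$\Hom(P',V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lg}]
We show by noetherian induction that $\U_\fa$ is generated by perfect
complexes for every ideal $\fa$. The theorem is the case $\fa=0$, and the
case $\fa=R$ is trivial. So let $\fa$ be proper, and assume the claim for
all strictly larger ideals. By \eqref{eq:test} it suffices to prove that
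$Y=0$ whenever
\[
Y\in\U_\fa\qquad\text{and}\qquad
\Hom(P',Y)=0\ \text{ for all perfect }P'\in\U_\fa.
\]
Fix a prime $\fp$ that is minimal over $\fa$. The induction hypothesis
applies to $\fa+(r)$ for each $r\notin\fp$.

We first prove that $Y_\fp=0$. The radical of $\fa R_\fp$ is $\fp R_\fp$,
so $Y_\fp\in\U(\fp)$. Let $X\in\U(\fp)$ be perfect over $A_\fp$.
Lemmas~\ref{le:spread} and \ref{le:key} provide a perfect complex
$P'\in\U_\fa$ such that $X$ is a summand of $P'_\fp$. From
$\Hom(P'_\fp,Y_\fp)\cong\Hom(P',Y)_\fp=0$ we get $\Hom(X,Y_\fp)=0$. The
class of these complexes $X$ is closed under $[1]$ and generates
$\U(\fp)$. Thus $Y_\fp=0$.

Now let $r\notin\fp$ and $\fa'=\fa+(r)$. Set
$Y(r)=Y\otimes_R(R\to R_r)$, with $R$ in degree zero. This complex is
$\fa'$-torsion, and there is an exact triangle
\[
Y_r[-1]\longrightarrow Y(r)\longrightarrow Y\longrightarrow Y_r.
\]
For each perfect $W\in\U_{\fa'}$ we have $\Hom(W,Y_r[-1])=0=\Hom(W,Y)$,
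and hence $\Hom(W,Y(r))=0$. The induction hypothesis gives
$\Hom(\U_{\fa'},Y(r))=0$. On the other hand, $\Ga Y(r)\in\U_{\fa'}$ by
Lemma~\ref{le:loc}. So the morphism $\Ga Y(r)\to Y(r)$ vanishes, and
$Y(r)\in\V$.

The complexes $Y(r)$ with $r\notin\fp$ form a filtered system with
respect to divisibility. Its colimit is $Y\otimes_R(R\to R_\fp)$, which
is isomorphic to $Y$ since $Y_\fp=0$. We conclude that
$Y\in\U\cap\V=0$.
\end{proof}

\begin{rem}\label{re:credit}
Replacing a complex $P$ by $P\oplus P[1]$ in order to extend it is an
idea from \cite{TT}. For stable aisles, Lemma~\ref{le:key} is close to
Efimov's result that an extension of compactly generated categories,
taken among dualizable categories, is compactly generated
\cite[Proposition~3.3]{Ef}. Stefanich applies that result along a divisor
in his study of invertible linear categories \cite[\S5.6]{St}. Earlier
local-global principles for the telescope conjecture concern Zariski
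covers \cite{BF}, \'etale covers \cite{An}, and the local rings of a
commutative ring \cite{HHZ}.
\end{rem}

\section{Lifting perfect complexes}\label{se:lift}

We now give a condition that ensures the hypothesis of
Theorem~\ref{th:lg}. For derived categories of differential graded (dg)
algebras we refer to \cite{Ke2}.

Let $A$ be an algebra over a commutative noetherian ring $R$. Let $x$ be
a finite, possibly empty, sequence in $R$ which generates an ideal $\fb$.
Set $B=A/\fb A$, and view $K=K(x)$ as a graded commutative dg algebra.
The augmentation $K\to R/\fb$ induces a morphism of dg algebras
$A\otimes_RK\to B$. A compact object of $\bfD(A\otimes_RK)$ restricts to
a perfect complex over $A$, because each $e_iA\otimes_RK$ does.

\begin{defn}
The sequence $x$ is a \emph{lifting sequence} for $A$ if
\begin{enumerate}
\item $\Tor_n^R(A,R/\fb)=0$ for all $n>0$, and
\item each perfect complex over $B$ is isomorphic to
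$\wt X\lotimes_{A\otimes_RK}B$ for some compact object $\wt X$ of
$\bfD(A\otimes_RK)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{th:lift}
Suppose that for each prime $\fp$ of $R$ there is a lifting sequence $x$
in $\fp R_\fp$ for the $R_\fp$-algebra $A_\fp$ such that
$A_\fp/(x)A_\fp$ satisfies \tTC. Then $A$ satisfies \tTC. The same
statement holds for \TC.
\end{thm}

The point is that a complex and its lift generate the same aisle. This is
a version for aisles of the familiar fact that a Koszul complex and the
residue field of a local ring build each other; compare \cite{DGI}.

\begin{lem}\label{le:same}
Suppose that $\Tor_n^R(A,R/\fb)=0$ for all $n>0$. Let $\wt X$ be any dg
module over $A\otimes_RK$ and set $X=\wt X\lotimes_{A\otimes_RK}B$. Then
$\gen{\wt X}=\gen X$ in $\bfD(A)$.
\end{lem}
\begin{proof}
We claim that $\gen K=\gen{R/\fb}$ in $\bfD(K)$. The dg module $R/\fb$
has a semifree resolution $F$ with generators in degrees $\le0$, so it
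lies in $\gen K$. Conversely, truncation exhibits $K$ as a finite
iterated extension of the objects $H^{-n}(K)[n]$ with $n\ge0$. Each
$H^{-n}(K)$ has a free resolution over $R/\fb$ and hence lies in
$\gen{R/\fb}$.

Now apply \eqref{eq:functor} to the functor
$\wt X\lotimes_K-\colon\bfD(K)\to\bfD(A)$, computed with semifree
resolutions in the second variable. It sends $K$ to $\wt X$. To find the
image of $R/\fb$, we may take $\wt X$ to be homotopically projective over
$A\otimes_RK$. Since $F$ is also a free resolution of $R/\fb$ over $R$,
the hypothesis says that $A\otimes_RF\to B$ is a quasi-isomorphism. Hence
so is
\[
\wt X\otimes_KF=\wt X\otimes_{A\otimes_RK}(A\otimes_RF)\longrightarrow
\wt X\otimes_{A\otimes_RK}B=X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
Let $\U$ be a homotopically smashing aisle with coaisle $\V$. In the case
of \TC{} we take $\U$ to be stable. By Theorem~\ref{th:lg} it suffices to
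treat each $\U(\fp)$, and Lemma~\ref{le:loc} allows us to localize at
$\fp$. So let $R$ be local with maximal ideal $\fm$, and let $x$ be the
given lifting sequence in $\fm$. We must show that
$\U_\fm=\U\cap\bfD_\fm(A)$ is generated by perfect complexes.

Write $f^*=-\lotimes_AB$, and let $f_*$ be its right adjoint, given by
restriction. Choose a set $\G$ with $\U=\gen\G$, using
Lemma~\ref{le:set}. The aisle $\gen{f^*\G}$ in $\bfD(B)$ has coaisle
$\{Y\mid f_*Y\in\V\}$. Thus it is homotopically smashing, and stable if
$\U$ is. By assumption it is generated by a set of perfect complexes
$X_j$. Choose compact lifts $\wt X_j$ and regard them as perfect
complexes over $A$. The vanishing of Tor gives
$f_*f^*G\cong G\lotimes_RR/\fb$, and this complex lies in $\gen G$. Using
Lemma~\ref{le:same} and \eqref{eq:functor}, we get in $\bfD(A)$
\[
\W:=\gen{\wt X_j\mid j}=\gen{f_*X_j\mid j}
=\gen{G\lotimes_RR/\fb\mid G\in\G}\subseteq\U.
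\]

Let $y$ be a finite sequence generating $\fm$, and set $K_t=K(y^t)$. The
complexes $\wt X_j\otimes_RK_t$ are perfect and lie in $\U_\fm$. We use
\eqref{eq:test} to show that they generate $\U_\fm$. So let $Y\in\U_\fm$
satisfy
\[
\Hom(\wt X_j\otimes_RK_t[n],Y)=0\qquad\text{for all $j$, $t$, and }n\ge0.
\]
Set $Y_t=\Hom_R(K_t,Y)$, so that $Y\cong\li Y_t$ by \eqref{eq:koszul}.
Adjunction gives $\Hom(\wt X_j[n],Y_t)=0$. As $\wt X_j$ is perfect, it
follows that $Y\in\W^\perp$.

The cohomology of $K_t$ has finite length and is concentrated in degrees
$\le0$. Hence $K_t\in\gen{R/\fm}\subseteq\gen{R/\fb}$ in $\bfD(R)$, and
therefore $G\otimes_RK_t\in\W$ for all $G\in\G$. Adjunction now gives
$Y_t\in\gen\G^\perp=\V$. Passing to the colimit, we find that
$Y\in\U\cap\V=0$.
\end{proof}

The empty sequence is always a lifting sequence. Together with
Lemma~\ref{le:inherit}, this yields the following result.

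\begin{cor}
An algebra $A$ over a commutative noetherian ring $R$ satisfies \TC{} if
and only if $A_\fm$ does for every maximal ideal $\fm$ of $R$. The same
holds for \tTC.\qed
\end{cor}

\section{The telescope conjecture}\label{se:tel}

Theorem~A follows from Theorem~\ref{th:lift} and two properties of
hereditary rings. The first is known for unital rings: see \cite{KS} for
\TC{} and \cite[\S3]{AH} for \tTC. We need it for rings with enough
idempotents, so we include a proof. It adapts the argument of
\cite[\S5]{KS}.

\begin{prop}\label{pr:her}
Every hereditary ring $B$ satisfies \tTC.
\end{prop}
\begin{proof}
We begin by noting that each finite subset of a projective module $P$
lies in a finitely generated direct summand. Indeed, let $P$ be a summand
of a coproduct $F$ of modules $e_iB$, and let $F_0$ be a finite
subcoproduct containing the subset. The module $F_0/(P\cap F_0)$ embeds
into $F/P$ and is therefore projective. So $P\cap F_0$ is a summand of
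$F_0$, hence of $F$, hence of $P$.

Consequently, a submodule of a finitely presented module is a directed
union of finitely presented direct summands. To see this, write it as
$P/P'$ with $P$ projective and $P'$ finitely generated, and take the
finitely generated summands of $P$ that contain $P'$.

Now let $\U$ be a homotopically smashing aisle with coaisle $\V$, and let
$\U'$ be the aisle generated by the perfect complexes in $\U$. Each
complex over $B$ is the coproduct of its shifted cohomology modules. We
may replace $\U$ by a shift, so it suffices to show that each module
$M\in\U$ lies in $\U'$.

Write $M=P_0/P_1$ with $P_0,P_1$ projective. Then $M$ is the filtered
colimit of the finitely presented modules $M_i=P_{0,i}/P_{1,i}$, where
$P_{1,i}\subseteq P_{0,i}$ runs through the pairs of finitely generated
summands of $P_1$ and $P_0$. For each module $N$ the map
$\Ext^1_B(M,N)\to\Ext^1_B(M_i,N)$ is surjective, because $P_{1,i}$ is a
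summand of $P_1$.

We claim that $LM_i$ is concentrated in degree zero. Let $N[n]$ be a
summand of $LM_i$, with $N$ a module and $n\ne0$. Then
$\Hom(M_i,N[n])=0$. This is automatic for $n\neq1$. For $n=1$ it holds
because $N[1]\in\V$ implies $\Ext^1_B(M,N)=0$. It follows that
$\Hom(LM_i,N[n])=0$, so $N=0$.

Thus $M_i'=H^0(\Ga M_i)$ is the kernel of the morphism of modules
$M_i\to LM_i$. It lies in $\U$, as a summand of $\Ga M_i$. Its finitely
presented summands are perfect, so $M_i'\in\U'$ by the second paragraph.
Finally, $\li LM_i$ lies in $\V$. Hence the morphism $M\to\li LM_i$ is
zero, and $M=\li M_i'$ belongs to $\U'$.
\end{proof}

The second property is that perfect complexes always lift. Here it is
enough that the ring be \emph{semihereditary}, which means that finitely
generated submodules of projective modules are projective.

\begin{lem}\label{le:herlift}
Let $A$ be an $R$-algebra and $x$ a finite sequence generating an ideal
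$\fb$ of $R$. Suppose that $B=A/\fb A$ is semihereditary and that
$\Tor_n^R(A,R/\fb)=0$ for all $n>0$. Then $x$ is a lifting sequence for
$A$.
\end{lem}
\begin{proof}
Set $\wt A=A\otimes_RK(x)$, so that $H^0(\wt A)=B$. The functor
$-\lotimes_{\wt A}B$ sends $e_i\wt A$ to $e_iB$ and induces bijections
\[
\Hom_{\bfD(\wt A)}(e_i\wt A,e_j\wt A)=e_jBe_i=\Hom_B(e_iB,e_jB).
\]
Idempotents split in $\bfD(\wt A)$. So the functor restricts to an
equivalence from the summands of finite sums of objects $e_i\wt A$ to the
finitely generated projective $B$-modules. Hence the cone of any morphism
between finitely generated projective $B$-modules has a compact lift.

In a bounded complex of finitely generated projective $B$-modules, the
image of each differential $d^n$ is projective. The complex is therefore
the direct sum of the two-term complexes $\Im d^{n-1}\to\Ker d^n$. Each
of these is a shift of such a cone.
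\end{proof}

\begin{proof}[Proof of Theorem~A]
For each prime $\fp$ choose a finite sequence generating the given ideal
$\fb\subseteq\fp R_\fp$. It is a lifting sequence for $A_\fp$ by
Lemma~\ref{le:herlift}. The ring $A_\fp/\fb A_\fp$ satisfies \tTC{} by
Proposition~\ref{pr:her}. So $A$ satisfies \tTC{} by
Theorem~\ref{th:lift}.
\end{proof}

\begin{rem}
The same proof gives \TC{} for $A$ if each ring $A_\fp/\fb A_\fp$ is only
assumed to be semihereditary and to satisfy \TC. Unital von Neumann
regular rings have these properties \cite{Zh}. The commutative rings
having them are described in \cite{BS}.
\end{rem}

\begin{rem}
In \cite[Example~7.8]{KS} there is a valuation domain $A$ of global
dimension $2$ for which \TC{} fails, and it can be chosen to contain a
field $k$. Taking $R=k$ shows that Theorem~A does not extend to fibres of
global dimension $2$. Taking $R=A$ shows that the noetherian hypothesis
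cannot be dropped, even when all fibres are fields.
\end{rem}

\section{A fibrewise criterion}\label{se:fibre}

This section is devoted to Theorem~B. We fix a regular commutative
noetherian ring $S$, a flat $S$-algebra $\La$, and a commutative
noetherian $S$-algebra $R$. Then $A=\La\otimes_SR$ is flat over $R$. In
this situation complexes can be lifted functorially, whatever the global
dimension of the fibres.

We use the Cohen factorizations of Avramov, Foxby, and Herzog
\cite[Theorem~1.1]{AFH}. Their theorem says that a local homomorphism
$S'\to R'$ of noetherian local rings, with $R'$ complete, factors as
$S'\to T\to R'$. Here $T$ is noetherian local, $S'\to T$ is flat and
local with regular closed fibre, and $T\to R'$ is surjective. If $S'$ is
regular, then so is $T$ \cite[Theorem~23.7]{Ma}.

\begin{lem}\label{le:cohen}
Suppose that $R$ is local, with maximal ideal $\fm$ and residue field
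$k$. Let $x$ be a finite sequence generating $\fm$, and set $K=K(x)$ and
$B=A\otimes_Rk$. There is an exact functor
$\Phi\colon\bfD(B)\to\bfD(A\otimes_RK)$ with the following properties.
\begin{enumerate}
\item It preserves compact objects, and it is induced by a colimit
preserving functor between the underlying stable $\infty$-categories.
\item We have $\Phi X\lotimes_{A\otimes_RK}B\cong X$ for all
$X\in\bfD(B)$.
\end{enumerate}
In particular, $x$ is a lifting sequence for $A$.
\end{lem}
\begin{proof}
Let $\fq$ be the preimage of $\fm$ in $S$, and let $\wh R$ be the
completion of $R$. Choose a Cohen factorization $S_\fq\to T\to\wh R$.
Then $T$ is a regular local ring with residue field $k$. Let $E$ be the
Koszul dg algebra over $T$ on a regular system of parameters $z$. Its
augmentation $\alpha\colon E\to k$ is a quasi-isomorphism. The canonical
morphism $\gamma\colon K\to\wh K=K\otimes_R\wh R$ is a quasi-isomorphism
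as well, because the cohomology of $K$ has finite length.

Write the image of $z_i$ in $\wh R$ as $\sum_jc_{ij}x_j$. Let $u_i$ and
$v_j$ be the exterior generators of $E$ and $\wh K$. The assignment
$u_i\mapsto\sum_jc_{ij}v_j$ extends $T\to\wh R$ to a morphism of dg
algebras $\beta\colon E\to\wh K$. We obtain morphisms of dg $S$-algebras
\[
k\xleftarrow{\ \alpha\ }E\xto{\ \beta\ }\wh K\xleftarrow{\ \gamma\ }K
\]
which commute with the augmentations to $k$. Applying $\La\otimes_S-$
gives morphisms
\[
B\xleftarrow{\ \alpha\ }\La\otimes_SE\xto{\ \beta\ }\La\otimes_S\wh K
\xleftarrow{\ \gamma\ }A\otimes_RK
\]
which commute with the augmentations to $B$. The outer two are still
quasi-isomorphisms, since $\La$ is flat. So the derived extension of
scalars functors $\alpha^*$ and $\gamma^*$ are equivalences. Set
\[
\Phi=(\gamma^*)^{-1}\circ\beta^*\circ(\alpha^*)^{-1}.
\]
Each of the three factors has property (1) and commutes with extension of
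scalars to $B$. This gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~B]
We treat \TC{} and \tTC{} simultaneously.

(2) $\Rightarrow$ (1): Apply Lemma~\ref{le:cohen} to
$A_\fp=\La\otimes_SR_\fp$ for each prime $\fp$, and then use
Theorem~\ref{th:lift}.

(1) $\Rightarrow$ (2): By Lemma~\ref{le:inherit} we may assume that $R$
is local and consider only the closed fibre $B$. We keep the notation of
Lemma~\ref{le:cohen}. Let $F\colon\bfD(B)\to\bfD(A)$ be the composite of
$\Phi$ with restriction, and write $f^*=-\lotimes_AB$. We claim that
\begin{equation}\label{eq:back}
\gen{f^*FX}=\gen X\qquad\text{for all }X\in\bfD(B).
\end{equation}
Set $\bar K=k\otimes_RK$, which is the Koszul algebra over $k$ on a
sequence of zeros. The complex $f^*FX$ is the restriction to $B$ of
\[
\wt X=\Phi X\lotimes_{A\otimes_RK}(B\otimes_k\bar K),
\]
and $\wt X\lotimes_{B\otimes_k\bar K}B\cong X$ by
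Lemma~\ref{le:cohen}(2). So the claim follows from Lemma~\ref{le:same},
applied to the $k$-algebra $B$ and this sequence of zeros.

Now let $\U_0=\gen\G$ be a homotopically smashing aisle in $\bfD(B)$,
with $\G$ a set. The functor $F$ preserves colimits and compact objects.
Hence it has a right adjoint $F'$ which preserves filtered colimits
\cite[Proposition~5.5.7.2]{HTT}. The aisle $\gen{F\G}$ in $\bfD(A)$ has
coaisle $\{Y\mid F'Y\in\U_0^\perp\}$. It is therefore homotopically
smashing, and stable if $\U_0$ is. By assumption $\gen{F\G}=\gen\C$ for a
set $\C$ of perfect complexes. Now \eqref{eq:back} and \eqref{eq:functor}
give
\[
\U_0=\gen\G=\gen{f^*F\G}=\gen{f^*\C},
\]
and the complexes in $f^*\C$ are perfect.
\end{proof}

For a small category $C$, the representations of $C$ over $R$ are the
modules over the category algebra $RC=\bbZ C\otimes_\bbZ R$. The ring
$\bbZ C$ is free over $\bbZ$, so we obtain the answer to
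\cite[Question~6.1]{AS}.

\begin{cor}
Let $R$ be a commutative noetherian ring and $C$ a small category. Then
$RC$ satisfies \TC{} if and only if $k(\fp)C$ does for every prime $\fp$
of $R$. The same holds for \tTC.\qed
\end{cor}

\begin{rem}
We have not decided whether the implication (2) $\Rightarrow$ (1) of
Theorem~B holds for every flat algebra over a singular ring.
Theorem~\ref{th:lg} applies in that generality, but our two constructions
of lifts do not.
\end{rem}

\section{Examples}\label{se:exm}

We close with some rings to which the theorems apply. Throughout, $R$ is
an arbitrary commutative noetherian ring. The first three examples need
only Theorem~A.

\begin{exm}
Let $Q$ be any quiver. It may be infinite and may have oriented cycles.
The path algebra $RQ$ is free over $R$, and its fibres $k(\fp)Q$ are
hereditary. Thus $RQ$ satisfies \tTC. This includes the free associative
algebras over $R$. The path algebra of the Kronecker quiver is derived
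equivalent to $\mathbb P^1_R$. So each smashing subcategory of the
derived category of quasi-coherent sheaves on $\mathbb P^1_R$ is
generated by perfect complexes, whether or not it is a tensor ideal.
\end{exm}

\begin{exm}
Let a group $G$ act without inversions on a tree. Suppose that the vertex
stabilizers are finite and that their orders are invertible in $R$. For
each residue field $k$ of $R$, the chain complex of the tree is a
projective resolution of length one of the trivial $kG$-module. Tensoring
it over $k$ with an arbitrary module shows that $kG$ is hereditary. Thus
$RG$ satisfies \tTC. Examples are the integral group rings of free groups
and the group algebra of $\mathrm{SL}_2(\bbZ)$ over $\bbZ[1/6]$.
\end{exm}

\begin{exm}\label{ex:azumaya}
An Azumaya algebra over $R$ is flat and has simple artinian fibres, so it
satisfies \tTC. Here \TC{} is due to Antieau \cite{An}.
\end{exm}

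In the remaining examples some fibres may have global dimension $2$, and
we use both theorems.

\begin{exm}
Consider the Weyl algebra $A_1(R)=R\langle x,y\rangle/(yx-xy-1)$, and let
$k$ be a field. In characteristic zero the ring $A_1(k)$ is hereditary
\cite[\S7.5]{MR}. In characteristic $p>0$ it is an Azumaya algebra over
$k[x^p,y^p]$ \cite{Re}. In both cases $A_1(k)$ satisfies \tTC. Theorem~B,
with $S=\bbZ$ and $\La=A_1(\bbZ)$, shows that $A_1(R)$ satisfies \tTC.
\end{exm}

\begin{exm}
Let $H$ be the discrete Heisenberg group. It is generated by $x$, $y$,
and a central element $z$, subject to $yx=zxy$. The ring $\La=\bbZ H$ is
free over the regular ring $S=\bbZ[z^{\pm1}]$, and
$RH=\La\otimes_SR[z^{\pm1}]$. The fibres of $RH$ over $R[z^{\pm1}]$ are
quantum tori
\[
k\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy),
\]
with $k$ a field and $q\in k^\times$. If $q$ is not a root of unity, then
this ring is simple and hereditary \cite[\S7.11]{MR}. If $q$ has order
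$n$, then it is free over its central subring $k[x^{\pm n},y^{\pm n}]$,
and its fibres are symbol algebras, which are central simple. In both
cases it satisfies \tTC{} by Theorem~A. Hence $RH$ satisfies \tTC{} by
Theorem~B.
\end{exm}

\end{document}
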